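\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ind}{\operatorname{ind}}

\title[The automorphism group beyond the centralizer]{Conformally Einstein-Maxwell K\"ahler metrics and the automorphism group beyond the centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact K\"ahler manifold of dimension $m\ge 2$, and let $f>0$ be the Hamiltonian of a Killing field $K$ such that $\tilde g=f^{-2}g$ has constant scalar curvature $S$. Futaki-Ono and Lahdili proved that the centralizer of $K$ in the reduced automorphism group is reductive. We extend this to a theorem on the whole group. The field $K$ commutes with every Killing field of $g$, and the Yamabe index of $\tilde g$ is at least twice the number of negative weights of $K$ on holomorphic vector fields. When the index is zero, Calabi's structure theorem therefore holds for the whole group. We also bound the weights from below in terms of $S$, $\min f$ and $\max f$. For real N\'eron-Severi classes, and for all classes on surfaces, we obtain the optimal bound.
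\end{abstract}

\maketitle

\section{Introduction.}

Let $(M,J)$ be a compact connected complex manifold of dimension $m\ge2$. A {\it conformally Einstein-Maxwell K\"ahler metric} on $M$ is a pair $(g,f)$, where $g$ is a K\"ahler metric and $f$ a positive function, such that $K=J\grad f$ is a Killing field and the scalar curvature $S$ of $\tilde g=f^{-2}g$ is constant. Examples with $K\ne0$ include the Einstein metrics of Page \cite{Page} and Chen-LeBrun-Weber \cite{CLW}, LeBrun's metrics on Hirzebruch surfaces \cite{L1}, \cite{L2}, and the higher dimensional metrics of \cite{FO1}, \cite{AMT}. The existence problem in a given K\"ahler class was formulated by Apostolov-Maschler \cite{AM}.

Futaki-Ono \cite{FO2} and Lahdili \cite{La1} extended the theorem of Matsushima \cite{Mat} and Lichnerowicz \cite{Lic} to these metrics. They showed that the centralizer $G^K$ of $K$ in the reduced automorphism group $G$ is the complexification of $\Isom(M,g)\cap G^K$. Lahdili \cite{La2} later generalized this to arbitrary weighted scalar curvatures; see \cite{F} for a recent survey. These results concern only a centralizer. For extremal K\"ahler metrics and K\"ahler-Ricci solitons much more is known. By Calabi \cite{Cal} and Tian-Zhu \cite{TZ}, the distinguished vector field has no negative weights on the Lie algebra of $G$, and the isometries form a maximal compact subgroup of $G$. For $\mu$-cscK metrics with nonpositive parameter, Inoue \cite{Ino} showed that the vector field is central in a maximal compact subgroup.

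Two questions thus remain. Can $g$ have Killing fields which do not commute with $K$? And what restricts the weights of $K$ on the remaining holomorphic vector fields? Theorem \ref{main} treats both. The answer to the first is always no. As for the second, negative weights do occur, but each of them produces two directions in which the Yamabe functional decreases. So the full conclusion of Calabi's theorem holds whenever $\tilde g$ is stable for the Yamabe problem. Without any stability assumption, a weight $-\lambda<0$ forces a lower bound on $S$. On a surface it reads
\begin{equation}\label{surface}
S\ \ge\ 12\,\lambda\,\frac{\min f\cdot\max f}{\max f-\min f},
\end{equation}
with equality for LeBrun's metrics on $\bfC\bfP^1\times\bfC\bfP^1$. We find the optimal bound in every dimension when the K\"ahler class lies in the real N\'eron-Severi space $NS(M)_\bfR$. This is no restriction if $H^{2,0}(M)=0$. For the other classes we prove a bound with a smaller constant, and we do not know whether the optimal constant persists.

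The index estimate comes from extending a formula of \cite{FO2}, \cite{La1} to functions which are not $K$-invariant. The optimal bound follows Donaldson's method of estimating Chow weights by Bergman kernels \cite{Don}, which was applied to filtrations by Sz\'ekelyhidi \cite{Sz}, and it uses Lahdili's weighted Bergman expansion \cite{La2}. The idea of building a filtration from unipotent automorphisms is due to Codogni-Dervan \cite{CD}. The one used here is a weighted variant of the monodromy filtration of a nilpotent operator.

Section 2 contains the notation and the main theorem. Killing fields are treated in section 3 and the Yamabe index in section 4. In section 5 we prove the optimal bound, finish the proof of the main theorem and give a nonexistence example. In section 6 we show that equality occurs in both estimates.

\section{Weight decomposition and the main theorem.}

Put $n=2m$. Let $g$ be a K\"ahler metric with K\"ahler form $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$, class $\Omega$, scalar curvature $s$, volume form $dV$ and Laplacian $\Delta=d^*d$. Let $f>0$ be such that $K=J\grad f$ is Killing, and set
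$$a=\min f,\qquad b=\max f.$$
The scalar curvature and the Laplacian of $\tilde g=f^{-2}g$ are
\begin{align}
S&=f^2s-2(n-1)f\Delta f-n(n-1)|df|^2,\label{S}\\
\tilde\Delta w&=f^2\Delta w+(n-2)f\langle df,dw\rangle.\label{Lap}
\end{align}
When $S$ is constant, $\ind(\tilde g)$ denotes the number of nonzero eigenvalues of $\tilde\Delta$ smaller than $S/(n-1)$, counted with multiplicity. This is the Morse index of the Yamabe functional at $\tilde g$.

For complex valued functions we write $u_j=\nabla_ju$, $u^j=g^{j\bar k}\nabla_{\bar k}u$, and
$$X_u=u^j\frac{\partial}{\partial z^j},\qquad \{u,w\}=u^jw_j-w^ju_j.$$
The holomorphic vector fields of the form $X_u$ make up the reduced Lie algebra $\fg$, in which $[X_u,X_w]=X_{\{u,w\}}$. The corresponding connected group $G$ is linear algebraic \cite{Fuj}. The operator $\{f,\cdot\}=-iK$ is self-adjoint, so $\fg$ is the sum of the spaces
$$\fg_\lambda=\{X\in\fg\ |\ [X_f,X]=\lambda X\},\qquad\lambda\in\bfR.$$
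We call $\lambda$ a {\it weight} if $\fg_\lambda\ne0$. For $\lambda\neq0$, each element of $\fg_\lambda$ has a unique potential $u$ with $\{f,u\}=\lambda u$. Collecting the weights by sign, we write
$$\fg=\fg_-\oplus\fg_0\oplus\fg_+ .$$
Here $\fg_0$ is the Lie algebra of $G^K$. The known result is the following.

\begin{thm}[\cite{FO2}, \cite{La1}]\label{known}
If $S$ is constant, then $G^K$ is the complexification of $\Isom(M,g)\cap G^K$.
\end{thm}

For $0<\alpha<\beta$ let $\mu=\mu(\alpha,\beta)$ be the barycenter of $[\alpha,\beta]$ for the measure $t^{1-n}dt$, and put $\mu(\alpha,\alpha)=\alpha$. Define
$$N(\alpha,\beta)=\frac{\mu-\alpha}{\alpha^{n-1}}+\frac{\mu-\beta}{\beta^{n-1}},\qquad
D(\alpha,\beta)=\int_\alpha^\beta\frac{\mu-t}{t^{n+1}}\,dt,$$
$$\gamma(\alpha,\beta)=\frac{2N(\alpha,\beta)}{D(\alpha,\beta)},\qquad
\gamma_0(\alpha,\beta)=(n-1)^2\,\frac{\alpha\beta(\alpha^{n-2}+\beta^{n-2})}{\beta^{n-1}-\alpha^{n-1}}.$$
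We shall see that $\gamma>0$. For $m=2$ one finds $\gamma=12\alpha\beta/(\beta-\alpha)$.

\begin{thm}\label{main}
Let $(g,f)$ be a conformally Einstein-Maxwell K\"ahler metric on a compact connected complex manifold of dimension $m\ge2$.
\begin{itemize}
\item[(a)] $K$ commutes with every Killing field of $g$. Hence $G^K$ is the complexification of the identity component of $\Isom(M,g)\cap G$.
\item[(b)] $2\dim_\bfC\fg_-\le\ind(\tilde g)$.
\item[(c)] If $-\lambda<0$ is a weight, then $S>\lambda\gamma_0(a,b)$. If moreover $\Omega\in NS(M)_\bfR$ or $m=2$, then
\begin{equation}\label{sharp}
S\ge\lambda\,\gamma(a,b).
\end{equation}
\item[(d)] If $\fg_-=0$, in particular if $\ind(\tilde g)=0$, then $\exp\fg_+$ is the unipotent radical of $G$, we have $G=G^K\ltimes\exp\fg_+$, and $\Isom(M,g)\cap G$ is a maximal compact subgroup of $G$.
\end{itemize}
\end{thm}

Equality in (\ref{sharp}) is attained for every $m\ge2$ and all $0<a<b$, and equality in (b) is attained with $\fg_-\neq0$. See section 6.

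\begin{rem}\label{stable}
The index vanishes if $S\le0$, if $\tilde g$ is a local minimum of the Yamabe functional, or if $\tilde g$ is Einstein, the last by Lichnerowicz's eigenvalue estimate. Integrating (\ref{S}) gives $\int_M Sf^{-2}dV\le\int_M s\,dV$. So (d) applies to every solution in a class with $c_1(M)\cdot\Omega^{m-1}\le0$.
\end{rem}

\begin{rem}
It was observed in \cite{AM} that $K$ commutes with the holomorphic Killing fields of $\tilde g$, since these preserve $f$. Part (a) concerns the Killing fields of $g$, which have no evident reason to preserve $f$. In fact an isometry of $g$ lying in $G$ can send $K$ to $-K$; see section 6.
\end{rem}

\section{Killing fields of the K\"ahler metric}

\begin{thm}\label{central}
If $m\ge2$ and $S$ is constant, then $K$ commutes with every Killing field of $g$.
\end{thm}

Throughout this section we assume the contrary. The Killing fields form a compact Lie algebra. Take a maximal abelian subalgebra containing $K$ and a root which does not vanish on $K$. We get Killing fields $K_0,\dots,K_3$ with
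$$K=K_0+\epsilon K_3,\quad \epsilon\ne0,\qquad [K_0,K_j]=0,$$
where $K_1,K_2,K_3$ span $\mathfrak{su}(2)$ and $[K_1,K_2]=K_3$ cyclically. These three fields are brackets of symplectic fields, so $K_j=J\grad x_j$ with $x_j$ of mean zero, and $K_1x_2=-K_2x_1=x_3$ cyclically. The Hamiltonian $x_0=f-\epsilon x_3$ of $K_0$ is $SU(2)$-invariant. It is the average of $f$ over $SU(2)$, so $x_0>0$. For $0\le j,k\le3$ put
$$V_j=\grad x_j,\qquad G_{jk}=\langle V_j,V_k\rangle,\qquad y_j=\frac1n\Delta x_j-\frac{s\,x_j}{2n(n-1)}.$$
The $V_j$ are real holomorphic and $[V_j,V_k]=-[K_j,K_k]$. We also put
$$\kappa=\frac S{n(n-1)},\qquad Z=x_0V_3-x_3V_0,\qquad \eta=x_0y_3-x_3y_0,$$
$$W=V_2-K_1,\qquad \varphi=\tfrac12|W|^2,\qquad Y=\{x_1=x_2=0\}.$$
The bracket relations give $[V_3,W]=-W$ and $[V_0,W]=0$.

\begin{lem}\label{ident}
We have $Zx_1=-\eta x_1$ and $Zx_2=-\eta x_2$. On $Y$ we have
\begin{align}
Zx_3&=x_0(\varphi+x_3)-\eta x_3,\label{id1}\\
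Z\varphi&=-(x_0+\eta)\varphi,\label{id2}\\
|Z|^2&=(\varphi+x_3)(x_0^2-\epsilon^2x_3^2)-\kappa x_3^2.\label{id3}
\end{align}
\end{lem}

\begin{proof}
Let $B_{jk}=G_{jk}+x_jy_k+x_ky_j$. This is the polarization of (\ref{S}), known in conformal geometry as the tractor metric: inserting $\sum c_jx_j$ for $f$ in (\ref{S}) gives $-n(n-1)\sum c_jc_kB_{jk}$. The translates of $f$ under $SU(2)$ are the functions $x_0+\epsilon\sum_{j\ge1}\xi_jx_j$ with $|\xi|=1$, and they all give the same constant $S$. Hence there is a smooth function $\rho$ such that, for $1\le j,k\le3$,
\begin{equation}\label{G}
\begin{gathered}
G_{jk}=\rho\,\delta_{jk}-x_jy_k-x_ky_j,\qquad G_{0j}=-x_0y_j-x_jy_0,\\
G_{00}=-\kappa-\epsilon^2\rho-2x_0y_0.
\end{gathered}
\end{equation}
Since $V_jx_k=G_{jk}$, we obtain the formulas for $Zx_1$ and $Zx_2$, and also
$$Zx_3=x_0\rho-\eta x_3,\qquad Zx_0=(\kappa+\epsilon^2\rho)x_3-\eta x_0.$$
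In particular the flow of $Z$ preserves $Y$. On $Y$ we have $2\varphi=G_{11}+G_{22}-2x_3$, so $\varphi=\rho-x_3$. This proves (\ref{id1}), and (\ref{id3}) follows from $|Z|^2=x_0Zx_3-x_3Zx_0$.

Next, $V_jG_{11}-V_1G_{1j}=[V_j,V_1]x_1$ equals $x_3$ for $j=3$ and $0$ for $j=0$. By (\ref{G}), on $Y$ these equations read
\begin{align*}
V_3\rho-G_{13}y_1+\rho y_3+x_3V_1y_1&=x_3,\\
V_0\rho-G_{01}y_1+\rho y_0+x_0V_1y_1&=0.
\end{align*}
Subtract $x_3$ times the second from $x_0$ times the first. As $Zx_1=0$ on $Y$, the result is $Z\rho=x_0x_3-\eta\rho$. Subtracting (\ref{id1}) gives (\ref{id2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Among the maximum points of $x_3$, choose a point $o$ where $x_0$ is largest. Put $r=x_3(o)>0$ and $p=x_0(o)>0$. Let $F$ be the component through $o$ of the zero set of $K_3$. Then $x_3=r$ on $F$ and $V_0$ is tangent to $F$. So $V_0(o)=V_3(o)=0$, and $Z(o)=0$. Also $o\in Y$, because $x_2=K_3x_1$ and $x_1=-K_3x_2$.

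At $o$, (\ref{id1}) shows $\eta>0$. Then (\ref{id2}), (\ref{id1}) and (\ref{id3}) give in turn
\begin{equation}\label{ato}
\varphi(o)=0,\qquad \eta(o)=p,\qquad p^2-\epsilon^2r^2=\kappa r.
\end{equation}
The numbers $p\pm\epsilon r$ are values of translates of $f$, so $\kappa>0$. Since $W(o)=0$ and $\langle K_1,V_2\rangle(o)=r$, we have $V_2=JV_1\ne0$ at $o$. Thus $Y$ is smooth near $o$, and $T_oY$ is the orthogonal complement of the complex line through $V_1$. It is nonzero because $m\ge2$.

Let $A_j=-\nabla V_j|_o$ for $j=0,3$. These are commuting, symmetric, complex linear endomorphisms of $T_oM$. By the choice of $o$,
\begin{equation}\label{pos}
A_3\ge0,\qquad A_0\ge0\ \text{ on }\ \ker A_3=T_oF.
\end{equation}
Evaluating $[V_3,V_1]=-K_2$ and $[V_0,V_1]=0$ at $o$ gives $A_3V_1=V_1$ and $A_0V_1=0$. So $A_0$ and $A_3$ preserve $T_oY$. The endomorphism
$$A=-\nabla Z|_o=pA_3-rA_0$$
equals $p$ on the complex line through $V_1$, and
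\begin{equation}\label{trace}
\operatorname{tr}_\bfR A=p\Delta x_3-r\Delta x_0=n\eta(o)=np.
\end{equation}

Let $e\in T_oY$ be a unit vector with $A_3e=\alpha e$ and $A_0e=\beta e$, so that $Ae=\ell e$ with $\ell=p\alpha-r\beta$. Let $H$ be the value on $(e,e)$ of the Hessian of $\varphi$ at $o$. Differentiate (\ref{id2}) and (\ref{id3}) twice along a curve in $Y$ with velocity $e$ at $o$. We get
$$-2\ell H=-2pH,\qquad 2\ell^2=\kappa rH+r(-2p\beta+2\epsilon^2r\alpha+\kappa\alpha).$$
By (\ref{ato}) these can be written as
\begin{equation}\label{second}
(\ell-p)H=0,\qquad 2\ell(\ell-p)=\kappa r(H-\alpha).
\end{equation}
If $\ell>p$, then $H=0$ and $\alpha<0$, contrary to (\ref{pos}). So no eigenvalue of $A$ exceeds $p$, and (\ref{trace}) forces $A=p\cdot\mathrm{id}$.

Now linearize $[pV_3-rV_0,W]=-pW$ at $o$. The left side becomes a commutator with a scalar matrix, so $\nabla W|_o=0$. Hence $H=0$, and (\ref{second}) gives $\alpha=0$. By (\ref{pos}), $\ell=-r\beta\le0$. This contradicts $\ell=p>0$.
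\end{proof}

\section{Commutation formula and the Yamabe index}

Following \cite{FO2}, we consider the operators
$$Lu=f^{n+1}\nabla_j\nabla_k(f^{1-n}u^{jk}),\qquad \overline Lu=f^{n+1}\nabla^j\nabla^k(f^{1-n}u_{jk}),$$
where $u^{jk}=\nabla^j\nabla^ku$ and $u_{jk}=\nabla_j\nabla_ku$. We also put $P=(n-1)\tilde\Delta-S$. For constant $S$ this is the Jacobi operator of the Yamabe functional. The case $Ku=0$ of the next formula is in \cite{FO2}, \cite{La1}. We do not assume here that $S$ is constant.

\begin{lem}\label{comm}
For every smooth complex valued function $u$,
$$(\overline L-L)u=\tfrac12\{S,u\}+P\big(f^{-1}\{f,u\}\big).$$
\end{lem}

\begin{proof}
For a function $v$ of $f$ put $S_v=vs+2v'\Delta f-v''|df|^2$. We take $v=f^{1-n}$ and write $h=\{f,u\}$. The Ricci identity is $\nabla_ku^{jk}=-\frac12(\Delta u)^j+R^j{}_ku^k$. Since $f^{jk}=0$, it gives $R^j{}_kf^k=\frac12(\Delta f)^j$. Together with the Bianchi identity this yields
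\begin{align*}
f^{-n-1}Lu={}&v\left(\tfrac14\Delta^2u+R^j{}_k\nabla_ju^k+\tfrac12u^js_j\right)\\
&+v'\left(u^j(\Delta f)_j-f_j(\Delta u)^j\right)+v''f_jf_ku^{jk}.
\end{align*}
The first two terms in the first bracket are real operators. Since $K$ is Killing, $\{f,\Delta u\}=\Delta h$. Since $X_f$ commutes with $\overline X_f$,
\begin{align*}
f^jf^ku_{jk}-f_jf_ku^{jk}&=(X_f^2-\overline X_f^2)u-\tfrac12\{|df|^2,u\}\\
&=\langle df,dh\rangle-\tfrac12\{|df|^2,u\}.
\end{align*}
Subtracting $L$ from its conjugate, we therefore find
$$f^{-n-1}(\overline L-L)u=\tfrac12\{S_v,u\}-\tfrac12S_{v'}h-v'\Delta h+v''\langle df,dh\rangle.$$
By (\ref{S}),
$$S_v=f^{-n-1}S,\qquad S_{v'}=-(n-1)f^{-n-2}(S-2f\Delta f-2n|df|^2).$$
Substitution gives
\begin{align*}
f(\overline L-L)u={}&\tfrac12f\{S,u\}-Sh\\
&+(n-1)\left(f^2\Delta h+nf\langle df,dh\rangle-hf\Delta f-nh|df|^2\right).
\end{align*}
By (\ref{Lap}) the last bracket is $f\tilde\Delta(h/f)$.
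\end{proof}

Define the Hermitian form
$$Q(w)=\int_M\bar w\,Pw\,f^{-n}dV=\int_M\left((n-1)f^2|dw|^2-S|w|^2\right)f^{-n}dV.$$

\begin{thm}\label{sign}
Suppose that $S$ is constant. If $\lambda\ne0$, $0\ne X_u\in\fg$ and $\{f,u\}=\lambda u$, then
$$\lambda\,Q(u/f)=\int_M|u_{jk}|^2f^{1-n}dV>0.$$
Consequently $2\dim_\bfC\fg_-\le\ind(\tilde g)$.
\end{thm}

\begin{proof}
We have $Lu=0$, so Lemma \ref{comm} gives $\overline Lu=\lambda P(u/f)$. Multiplying by $\bar uf^{-n-1}$ and integrating gives the equality. If the integral vanished, then $\Re u$ and $\Im u$ would be Hamiltonians of Killing fields. These commute with $K$ by Theorem \ref{central}, so $X_u\in\fg_0$, which is false.

Let $U$ be the span of the functions $u/f$ arising from all negative weights. Then $\dim U=\dim\fg_-$. The eigenvalues of $\{f,\cdot\}$ are negative on $U$ and positive on $\overline U$. Since $P$ is real and commutes with $K$, distinct eigenspaces are orthogonal for $Q$. Hence $Q$ is negative definite on $U\oplus\overline U$. This space is orthogonal to the constants in $L^2(\tilde g)$, so its dimension is at most $\ind(\tilde g)$.
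\end{proof}

\begin{prop}\label{hardy}
If $S$ is constant and $-\lambda<0$ is a weight, then $S>\lambda\gamma_0(a,b)$.
\end{prop}

\begin{proof}
Theorem \ref{sign} provides $w$ with $\{f,w\}=-\lambda w$ and $Q(w)<0$. Put
$$\psi(t)=t^{1-n}-\frac{a^{-1}+b^{-1}}{a^{n-2}+b^{n-2}},\qquad \theta=\frac{(n-1)^2}{\gamma_0(a,b)}.$$
On $[a,b]$ the function $t^{n-2}\psi(t)$ decreases from $\theta$ to $-\theta$. Using the invariance of $dV$ under Hamiltonian flows and $|\{w,\bar w\}|\le|dw|^2$, we obtain
\begin{align*}
(n-1)\lambda\int_M|w|^2f^{-n}dV&=\int_M\{\psi(f),w\}\,\bar w\,dV\\
&=\int_M\psi(f)\{w,\bar w\}\,dV\le\theta\int_M|dw|^2f^{2-n}dV.
\end{align*}
Combined with $Q(w)<0$, this gives $S>(n-1)^2\lambda/\theta$.
\end{proof}

\section{Optimal bound for the weights}

We begin with the functions defined in section 2.

\begin{lem}\label{mu}
On the cone $0<\alpha\le\beta$, the function $\mu$ is concave and homogeneous of degree one, and $\partial_\alpha\mu\ge\partial_\beta\mu>0$.
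\end{lem}

\begin{proof}
Put $q=n-3$ and $p(y)=1+y+\dots+y^q$. Then $\mu=\alpha h(\beta/\alpha)$ with $h=\frac{q+1}q(1-1/p)$. For $y\ge1$ we have $qp\le2yp'$ and $yp''\le qp'$, so $pp''\le2p'^2$. Thus $h$ is increasing and concave, with $h(1)=1$ and $h'(1)=\frac12$. It follows that $\mu$ is concave and that $0<h'\le\frac12\le h-yh'$.
\end{proof}

\begin{lem}\label{gamma}
The function $\gamma$ is positive, increasing in $\alpha$ and decreasing in $\beta$. There is $c>0$ such that $D(\alpha,\beta)\ge c(\beta-\alpha)^3$ whenever $[\alpha,\beta]\subset[a,b]$.
\end{lem}

\begin{proof}
We have $D=\int_\alpha^\beta(\mu-t)(t^{-2}-\mu^{-2})t^{1-n}dt$. Hence $D$ is comparable to $(\beta-\alpha)^3$ when $\alpha$ and $\beta$ stay in a compact subset of $(0,\infty)$. For $(\alpha,\beta)=(1,1/x)$ with $0<x<1$, multiplying $N$ and $D$ by $\int_\alpha^\beta t^{1-n}dt$ gives
\begin{align*}
N_1&=\frac{1-x^{2n-4}}{(n-2)(n-3)}-\frac{x^{n-3}-x^{n-1}}{n-3},\\
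D_1&=\frac{2(1+x^{2n-3})}{n(n-1)(n-2)(n-3)}-\frac{x^{n-3}+x^n}{n(n-3)}+\frac{x^{n-2}+x^{n-1}}{(n-1)(n-2)}.
\end{align*}
For $n=4$ we get $2N_1/D_1=12/(1-x)$, which is increasing.

Let $n\ge6$. With $x=e^{-\tau}$, the function $x^{2-n}N_1$ is a positive multiple of $\sinh((n-2)\tau)-(n-2)\sinh\tau$. So $N_1>0$ on $(0,1)$, and $N_1$ vanishes to order three at $x=1$, while $D_1$ vanishes to order four. For $\theta>0$, the seven coefficients of $2N_1-\theta D_1$ have signs $(*,*,-,*,+,-,-)$ in order of increasing degree. By Descartes' rule there are at most four positive roots, and three of them are at $x=1$. Thus $\gamma(1,1/x)$ is injective on $(0,1)$. It tends to $+\infty$ as $x\to1$, so it is increasing.

In both cases we conclude by $\gamma(\alpha,\beta)=\alpha\gamma(1,\beta/\alpha)$.
\end{proof}

In order to pass later from rational to real classes, we allow $S$ to be a Killing potential. These are the $f$-extremal metrics of \cite{FO2}.

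\begin{thm}\label{ext}
Let $T\subset G$ be a compact torus of isometries of $g$ whose Lie algebra $\mathfrak t$ contains $K$ and $J\grad S$. Suppose that a positive multiple of $\Omega$ is rational. Let $u$ be a $T$-weight vector with $0\ne X_u\in\fg$ and
$$\{f,u\}=-\lambda u,\qquad\{S,u\}=-\lambda S_1u,$$
where $\lambda>0$ and $S_1\in\bfR$. Then $S^*:=\max_M(S-\frac12S_1f)$ satisfies $S^*\ge\lambda\gamma(a,b)$.
\end{thm}

We first set up the proof. Replacing $(g,f)$ by $(cg,cf)$ fixes $K$ and $\lambda$, and multiplies $S^*$ and $\gamma(a,b)$ by $c$. So we may assume that $\omega$ is the curvature form of a very ample Hermitian line bundle $E$, with $\Omega=2\pi c_1(E)$, and that $T$ lifts to $E$. The lift determines a moment map $\mathbf m:M\to\mathfrak t^*$. Its image $\Pi$ is a convex polytope, and the $T$-weights $\chi$ of $R_k=H^0(M,E^k)$ lie in $k\Pi$. We regard $f$ and $S$ also as affine functions on $\Pi$.

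For $X_w\in\fg$, the operators $\hat w=\nabla_{X_w}+kw$ on $R_k$ define a derivation of the ring $\bigoplus_kR_k$, and $[\hat w_1,\hat w_2]=\widehat{\{w_1,w_2\}}$. On a section of weight $\chi$, the operator $\hat f$ acts by the number $kf(\chi/k)\in[ka,kb]$, which we call the {\it level} of the section. The operator $\hat u$ sends weight vectors to weight vectors and lowers the level by $\lambda$. Hence $R_k$ has a Jordan basis for $\hat u$ consisting of weight vectors, and we fix one. It is a union of {\it strings}
$$\sigma,\ \hat u\sigma,\ \dots,\ \hat u^d\sigma,\qquad \hat u^{d+1}\sigma=0.$$
A string has {\it type} $[\alpha,\beta]$ if its levels run from $\beta$ down to $\alpha=\beta-d\lambda$. To its member of level $t$ we attach the number
$$\nu=\mu(\alpha,\beta)-t.$$
Let $\cF^xR_k$ be the span of the basis vectors with $\nu\ge x$.

\begin{lem}\label{mult}
$\cF^xR_k\cdot\cF^yR_l\subset\cF^{x+y}R_{k+l}$.
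\end{lem}

\begin{proof}
The span of a string is a module over the Lie algebra generated by $\hat f$ and $\hat u$. By the Clebsch-Gordan rule, the tensor product of strings of types $[\alpha,\beta]$ and $[\alpha',\beta']$ is a sum of strings of types
$$[\alpha_1,\beta_1]=[\alpha+\alpha'+j\lambda,\ \beta+\beta'-j\lambda],\qquad j\ge0.$$
Suppose that such a summand has a nonzero homomorphism to a string of type $[\alpha_2,\beta_2]$. Its top vector has nonzero image, so $\beta_1\le\beta_2$. The image contains the bottom vector of the target, so $\alpha_1\le\alpha_2$. Lemma \ref{mu} now gives
$$\mu(\alpha_2,\beta_2)\ge\mu(\alpha_1,\beta_1)\ge\mu(\alpha+\alpha',\beta+\beta')\ge\mu(\alpha,\beta)+\mu(\alpha',\beta').$$
We apply this to multiplication followed by projection to a string of $R_{k+l}$. Since levels add under multiplication, the lemma follows.
\end{proof}

From now on we write the type of a string in $R_k$ as $[k\alpha,k\beta]$, so that $[\alpha,\beta]\subset[a,b]$ and $\beta-\alpha=d\lambda/k$. Its members have levels $k\tau_j$ with $\tau_j=\alpha+j\lambda/k$, and $\nu=k(\mu-\tau_j)$ with $\mu=\mu(\alpha,\beta)$. The trapezoidal rule and the definition of $\mu$ give, uniformly over all strings,
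\begin{equation}\label{trap}
\sum_{j=0}^d(\mu-\tau_j)\tau_j^{1-n}=\tfrac12N(\alpha,\beta)+O(d/k^2).
\end{equation}
Since $N(\alpha,\beta)=O(d/k)$, summing over the whole basis of $R_k$ gives
\begin{equation}\label{zero}
\sum\nu\,(t/k)^{1-n}=O(k^m).
\end{equation}

\begin{lem}\label{chow}
Let $(\sigma_j)$ be a basis of $R_k$ consisting of weight vectors of levels $t_j$, with $\sigma_j\in\cF^{\nu_j}R_k$. Embed $M$ in projective space by this basis, and put
$$\omega_{FS}=i\partial\bar\partial\log\sum|z_j|^2,\qquad H_\nu=\frac{\sum\nu_j|z_j|^2}{\sum|z_j|^2},\qquad H_t=\frac{\sum t_j|z_j|^2}{\sum|z_j|^2}.$$
Then $\int_MH_\nu\,(H_t/k)^{1-n}\,\omega_{FS}^m\le0$.
\end{lem}

\begin{proof}
By lowering the $\nu_j$ slightly and passing to a limit, we may assume that they are rational. Let $M_\tau$ be the image of $M$ under $z_j\mapsto e^{\tau\nu_j/2}z_j$, and let $I(\tau)$ be the above integral over $M_\tau$. Pull everything back to $M$, and put locally $\phi=\log\sum e^{\tau\nu_j}|\sigma_j|^2$. Then $\omega_{FS}=i\partial\bar\partial\phi$, the function $H_\nu=\dot\phi$ is $K$-invariant, and $H_t$ is a Hamiltonian of $K$ with $\dot H_t=X_f\dot\phi$. For $v=(H_t/k)^{1-n}$, the derivative of $v\,\omega_{FS}^m$ is therefore $\nabla_j(v\nabla^j\dot\phi)\,\omega_{FS}^m$. Hence
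$$I'(\tau)=\int_M(\ddot\phi-\dot\phi^j\dot\phi_j)\,v\,\omega_{FS}^m\ge0,$$
because $\phi$ is jointly plurisubharmonic in the point of $M$ and in $\zeta$, where $\tau=\zeta+\bar\zeta$.

As $\tau\to\infty$, $M_\tau$ converges to the cycle of its flat limit $M_\infty$, which is invariant under $T$ and under the one-parameter group. For large $l$, the space $H^0(M_\infty,\mathcal O(l))$ is the graded space of the filtration $\cF'$ of $R_{kl}$ in which $\cF'^x$ is spanned by the monomials in the $\sigma_j$ of total $\nu$-weight at least $x$.

We use the following form of the Duistermaat-Heckman theorem (see \cite{BP}, and \cite{Don} for its use on flat limits). For an $m$-dimensional projective scheme invariant under a diagonal torus, the distribution of the weights on the sections of $\mathcal O(l)$, divided by $l$, converges to the push-forward by the moment map of the normalized measure $\omega_{FS}^m$ on its cycle. It shows that $I(\infty)$ is a positive multiple of
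$$\lim_{l\to\infty}l^{-m-1}\sum\nu'\,(t/kl)^{1-n},$$
where the sum runs over the jumping numbers $\nu'$ of $\cF'$ on the weight spaces of $R_{kl}$, and $t$ is the level. By Lemma \ref{mult}, $\cF'^x\subset\cF^x$. So on each weight space the sum of the $\nu'$ is at most the sum of the $\nu$. By (\ref{zero}) we get $I(0)\le I(\infty)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Put $v=f^{1-n}$ and $w=Sf^{-n-1}$. Apply the Gram-Schmidt process to the Jordan basis in each weight space of $R_k$, in order of decreasing $\nu$, for the inner product $\int_M\langle\cdot,\cdot\rangle\,v\,dV$. We obtain an orthonormal basis $s_j\in\cF^{\nu_j}R_k$ with the same list of weights $\chi_j$ and numbers $\nu_j$.

Lahdili's expansion \cite[Theorem A.1]{La2} states that, for a smooth function $\psi$ on $\Pi$, in the $C^\infty$ topology,
$$\Big(\frac{2\pi}k\Big)^mv\sum_j\psi(\chi_j/k)|s_j|^2=
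\begin{cases}\psi(\mathbf m)+O(k^{-1}),&\\[2pt] v+\dfrac{S_v}{4k}+O(k^{-2})&\text{if }\psi=v.\end{cases}$$
Here $S_v=w$, as in the proof of Lemma \ref{comm}. For large $k$ put $c_j=(v-\frac w{4k})(\chi_j/k)>0$ and $\sigma_j=\sqrt{c_j}\,s_j$. Then
$$\varrho:=\sum|\sigma_j|^2=(k/2\pi)^m(1+O(k^{-2})).$$
For the embedding by the $\sigma_j$ we have $\omega_{FS}=k\omega+i\partial\bar\partial\log\varrho$ and $H_t=kf+X_f\log\varrho$. Therefore, uniformly in $j$,
$$\int_M\frac{|\sigma_j|^2}{\varrho}\,(H_t/k)^{1-n}\,\frac{\omega_{FS}^m}{m!}=(2\pi)^mc_j\,(1+O(k^{-2})).$$
Since $\nu_j=O(k)$, Lemma \ref{chow} gives
\begin{equation}\label{upper}
\sum_j\frac{\nu_j}k\,c_j\le O(k^{m-2}).
\end{equation}

We estimate the left side string by string. The points $\chi/k$ of a string lie on a segment in $\Pi$, which we parametrize by $t=f\in[\alpha,\beta]$. On it $S$ is an affine function $S(t)$ of slope $S_1$. By the definition of $S^*$, the function $(S(t)-S^*)t^{-2}$ is nondecreasing. Its integral against $(\mu-t)t^{1-n}dt$ is thus nonpositive, and
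\begin{align*}
\frac1k\sum_{j=0}^d(\mu-\tau_j)\frac{S(\tau_j)}{\tau_j^{n+1}}
&=\frac1\lambda\int_\alpha^\beta(\mu-t)\frac{S(t)}{t^{n+1}}\,dt+O(d/k^2)\\
&\le\frac{S^*}\lambda D(\alpha,\beta)+O(d/k^2).
\end{align*}
Lemma \ref{gamma} gives $2N(\alpha,\beta)\ge\gamma(a,b)D(\alpha,\beta)$. The sum of $d$ over all strings is $O(k^m)$. So (\ref{trap}) and (\ref{upper}) imply
\begin{equation}\label{final}
\Big(\gamma(a,b)-\frac{S^*}\lambda\Big)\sum_{\text{strings}}D(\alpha,\beta)\le O(k^{m-2}).
\end{equation}

It remains to see that there are many long strings. As $X_u\ne0$ and $E$ is very ample, there is $\sigma\in R_1$ with $\hat u\sigma\ne0$. By the Leibniz rule, the largest exponent of $\hat u$ which does not kill a given section is additive under products. So for $j=\lfloor k/2\rfloor$, the operator $\hat u^j$ is injective on $\sigma^jR_{k-j}$. Its rank on $R_k$ is at most the sum of $d$ over the strings with $d\ge j$. Hence $\sum d^3\ge j^2\dim R_{k-j}$. By Lemma \ref{gamma}, $\sum D(\alpha,\beta)\ge c\,k^{m-1}$ for some $c>0$ and all large $k$. Letting $k\to\infty$ in (\ref{final}) gives $S^*\ge\lambda\gamma(a,b)$.
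\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The group $G^K$ is connected, being the centralizer of a torus in a connected linear algebraic group. So (a) follows from Theorems \ref{known} and \ref{central}. Part (b) is Theorem \ref{sign}, and the first claim of (c) is Proposition \ref{hardy}.

We prove (\ref{sharp}). If $m=2$, then $M$ is rational or ruled because $K\ne0$ \cite[Proposition 5]{L1}, so $\Omega\in NS(M)_\bfR$ in this case too. Let $T$ be a maximal torus of $\Isom(M,g)\cap G$ with $K\in\mathfrak t$, and choose a $T$-weight vector $0\ne X\in\fg_{-\lambda}$. We perturb the class as in \cite{LS} and \cite[Theorem 2]{La1}.

For a small harmonic real $(1,1)$-form $\xi$ and a small $T$-invariant $\phi\in C^{4,1/2}(M)$, consider $\omega+\xi+i\partial\bar\partial\phi$. Let $\mathbf m_{\xi,\phi}$ be its moment map, normalized to have fixed mean for $dV$. Keeping $f$ fixed as an affine function of the moment map, we get a conformal scalar curvature $S_{\xi,\phi}$. Consider the map
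$$(\xi,\phi,\ell)\longmapsto S_{\xi,\phi}-\ell(\mathbf m_{\xi,\phi})$$
into the $T$-invariant functions of class $C^{0,1/2}$, where $\ell$ is an affine function on $\mathfrak t^*$. At $(0,0,S)$ its derivative in $\phi$ is a nonzero multiple of the self-adjoint elliptic operator $L$ \cite[Proposition 1]{La1}. By the maximality of $T$, the kernel of $L$ on real $T$-invariant functions consists of the affine functions of the moment map. So the derivative in $(\phi,\ell)$ is onto. By the implicit function theorem and elliptic regularity, for every small $\xi$ the map has a smooth zero $(\xi,\phi_\xi,\ell_\xi)$, and $(\phi_\xi,\ell_\xi)\to(0,S)$ as $\xi\to0$.

Since $\Omega\in NS(M)_\bfR$, we may let $\xi\to0$ with $\Omega+[\xi]$ rational. Theorem \ref{ext} applies to these metrics and to $X$, with the same $\lambda$. In the limit $S^*\to S$, and the extrema of $f$ tend to $a$ and $b$. This proves (\ref{sharp}).

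For (d), suppose $\fg_-=0$. Then $\fg_+$ is an ideal. In a faithful rational representation of $G$ it shifts the eigenvalues of $K$ strictly in one direction. Hence $U=\exp\fg_+$ is a normal unipotent subgroup, and $G=G^KU$. Since $G^K$ is reductive, $G^K\cap U$ is trivial and $U$ is the unipotent radical. A compact subgroup of $G$ injects into $G/U\cong G^K$. So the maximal compact subgroup $\Isom(M,g)\cap G^K$ of $G^K$ is also maximal compact in $G$. It therefore equals $\Isom(M,g)\cap G$.
\end{proof}

\begin{ex}
Let $\Sigma$ be a curve of genus at least two, $p\in\Sigma$, and $\sigma$ the section of $\mathcal O(p)$ vanishing at $p$. The holomorphic vector fields on $Y=\bfP(\mathcal O\oplus\mathcal O(p))$ are spanned by $z\partial_z$ and $\sigma\partial_z$, where $z$ is the fiber coordinate. Let $M_1$ be the blow-up of $Y\times_\Sigma Y$ along the closure of the curve $z_1z_2=1$ in the fiber over $p$, and put $M=M_1\times\Sigma$. The vector fields on a blow-up are those tangent to the center, so $\fg$ is spanned by
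$$z_1\partial_{z_1}-z_2\partial_{z_2},\qquad\sigma\partial_{z_1},\qquad\sigma\partial_{z_2}.$$
The first field acts on the other two with weights $-1$ and $1$. Thus $\fg$ is not reductive, which excludes $K=0$. For every $K\ne0$ we have $G^K\cong\bfC^*$, so reductivity of $G^K$ gives no obstruction. But $\fg_-\ne0$ for every such $K$. By Theorem \ref{main} and Remark \ref{stable}, no class with $c_1(M)\cdot\Omega^3\le0$ contains a conformally Einstein-Maxwell K\"ahler metric, whatever the choice of $f$. Such classes are obtained by giving the factor $\Sigma$ small area.
\end{ex}

\section{Metrics attaining the bounds}

We use the metrics of LeBrun \cite{L1} and their higher dimensional versions from \cite{FO1}. Fix $0<a<b$. By Descartes' rule, a nonzero linear combination of $1,t^2,t^{n-1},t^n$ has at most three positive zeros, counted with multiplicity. So there is a unique combination $\Psi$ with
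$$\Psi(a)=\Psi(b)=0,\qquad\Psi'(a)=-\Psi'(b)=2,$$
and it is positive on $(a,b)$. Let $s'$ be $(n-2)(n-3)$ times its coefficient of $t^2$. Let $(M',g')$ be a product of $m-1$ curves of constant curvature, with scalar curvature $s'$. On $M=\bfC\bfP^1\times M'$ take
$$g=\frac{dt^2}{\Psi}+\Psi\,d\theta^2+g',\qquad f=t,\qquad\theta\in\bfR/2\pi\mathbf Z.$$

\begin{prop}
The pair $(g,f)$ is a conformally Einstein-Maxwell K\"ahler metric with $\Omega\in NS(M)_\bfR$, $\fg_{-1}\ne0$ and $S=\gamma(a,b)$.
\end{prop}

\begin{proof}
The class is a combination of classes pulled back from curves. By (\ref{S}),
$$S=t^2(s'-\Psi'')+2(n-1)t\Psi'-n(n-1)\Psi=-n(n-1)\Psi(0)$$
is constant. Equivalently, $(t^{1-n}\Psi)''=s't^{1-n}-St^{-1-n}$. Multiplying by $\mu(a,b)-t$ and integrating over $[a,b]$ gives $-2N(a,b)=-SD(a,b)$. Finally, $K=\partial_\theta$ has weights $-1,0,1$ on the vector fields of $\bfC\bfP^1$.
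\end{proof}

Thus (\ref{sharp}) is optimal. By Theorem \ref{main}(a), these metrics are not invariant under a maximal compact subgroup of $G$, so the hypothesis of (d) cannot be dropped. For $m=2$,
$$\Psi=\frac{t^2(a+b-t)^2-a^2b^2}{ab(b-a)}.$$
In this case $(t,\theta)\mapsto(a+b-t,-\theta)$ is an isometry of $g$ which lies in $G$ and reverses $K$. So the identity component is needed in (a).

\begin{prop}
For $m=2$, $a=1-\delta$, $b=1+\delta$ and small $\delta>0$, we have $\ind(\tilde g)=2=2\dim_\bfC\fg_-$.
\end{prop}

\begin{proof}
Here $\dim\fg_-=1$, so it is enough to show $\ind(\tilde g)\le2$. Put $t=1+\delta x$. As $\delta\to0$, the metric $\delta^{-1}\tilde g$ converges uniformly to the product of round spheres of curvatures $1$ and $2$. Thus the eigenvalues of $\delta\tilde\Delta$ tend to $0,2,2,2,4,\dots$, while $\delta S/3\to2$. Let $e$ be the first nonzero eigenvalue of $\tilde\Delta$ on functions of $t$. Since $\delta e\to2$, it is one of the first three nonzero eigenvalues. It suffices to prove $e>S/3$.

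An eigenfunction $w$ for $e$ changes sign once and satisfies $-t^4(t^{-2}\Psi w')'=ew$. So $\eta_0=t^{-2}\Psi w'$ vanishes at $a$ and $b$, may be taken positive in between, and satisfies $-(t^4\eta_0')'=e\,t^2\eta_0/\Psi$. Put $\eta=(4t^2-3t+4)t^{-4}\Psi$. A direct computation gives
$$-(t^4\eta')'-\frac S3\,\frac{t^2\eta}\Psi=\frac{4(1-t)^3(10t^2+11t+3)+12(1-a^2b^2)(2t-1)}{ab(b-a)\,t}.$$
Since $|1-t|\le\delta$ and $1-a^2b^2\ge\delta^2$, this is positive on $[a,b]$ for small $\delta$. Multiplying by $\eta_0$ and integrating by parts, we obtain $(e-S/3)\int_a^bt^2\eta\eta_0\Psi^{-1}dt>0$.
\end{proof}

\end{document}
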